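# Network Revenue Management with Disappearing Types: Booking Limits and Constant Optimality Gaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** When demand types disappear during the selling horizon, every online policy can fall short of the hindsight optimum by order $\sqrt T$. Arlotto, Liang, Liu, and Wei showed that, with one resource, simple policies still come within a constant of the optimal online policy. We prove a constant optimality gap for every network of resources, with no nondegeneracy condition. Our policy sets booking limits logarithmically many times. On a fixed network it uses $T\,\mathrm{polylog}\,T$ operations and simulated demand vectors, whereas the dynamic program for $m$ resources has order $T^{m+1}$ states. A refined policy with the same growth in work loses at most one sale per product, plus an arbitrarily small amount. We also give a guarantee for arbitrary time-varying arrival probabilities. Finally, we show that the distance from the phase-aware benchmark to the online optimum can be doubly exponential in the number of types, as it is in our upper bound.

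## 1. Introduction

A seller of airline itineraries, hotel stays, or stock held in several warehouses must decide whether and how to serve each request as it arrives. With $m$ resources and $T$ periods, the dynamic program has order $T^{m+1}$ states. A central achievement of revenue management is that re-solving a linear program avoids this computation while losing only a constant against hindsight (Bumpensanti and Wang 2020, Vera and Banerjee 2021).

These guarantees need demand types to remain present until the end of the horizon. In practice, discount fares close early and flights depart on different days. Already in the two-fare model of Littlewood (1972), hindsight is then worth $\Omega(\sqrt T)$ more than any online policy.

Arlotto et al. (2026) resolve this difficulty for one resource. They introduce a benchmark that has hindsight only between consecutive expirations, and they track it within a constant using protection levels. Their arguments rank types by reward and compare each reward with a scalar marginal value of capacity. Neither step is available in a network, which is where the dynamic program becomes impractical. To our knowledge, the best guarantee for linear-programming controls on a network with disappearing types is the classical $O(\sqrt T)$.

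We make four contributions.

1. **A constant gap on every network.** Under the arrival assumption of Arlotto et al., a booking-limit policy has an $O(1)$ optimality gap (Theorem 1). The bound is uniform in the horizon and capacities, and depends on rewards only through their maximum. The model includes network revenue management, online matching, and order fulfillment.

2. **A gap of one sale per product.** Optimizing a bounded number of periods before each expiration reduces the gap to one sale per product plus $\varepsilon$ (Theorem 2). The conditioning of the network and the smallest arrival probability then affect only the computation.

3. **Arbitrary arrival probabilities.** A network version of the expiration protection policy has a guarantee that needs no lower bound on arrival probabilities (Theorem 3). If demand fades with exponent $\alpha$ before expiration, the gap is $O(T^{\alpha/(1+2\alpha)})$.

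4. **Limits of the benchmark.** Against the phase-aware benchmark, this exponent is optimal, and a doubly exponential constant is unavoidable (Theorem 4).

Section 2 discusses earlier work. Section 3 defines the model and benchmark, Section 4 states the guarantees, and Section 5 gives the main proofs. Section 6 concludes, and the appendix contains the remaining proofs.

Throughout, $\mathbf 1_j$ is a unit coordinate vector. Vector inequalities and positive parts are taken coordinatewise.

## 2. Related Literature

We draw on two streams: bounded-loss resource allocation and multistage stochastic programming.

In the first stream, the loss in network revenue management was reduced from $O(\sqrt T)$ (Talluri and van Ryzin 1998) to $O(1)$ under nondegeneracy (Jasin and Kumar 2012). Nondegeneracy was removed by Arlotto and Gurvich (2019) for one resource, and by Bumpensanti and Wang (2020) and Vera and Banerjee (2021) for networks. Banerjee and Freund (2024) and Li and Zhang (2026) allow nonstationary arrivals. These constant bounds hold against hindsight, so they cannot extend to disappearing types. Cetin et al. (2025) compete with the optimal online policy under general correlations, with loss $\varepsilon T$. The closest work is Arlotto et al. (2026). We take from it the phases, the benchmark's information structure, and the idea of planning up to a type's own expiration. Our accounting of losses is the compensated coupling of Vera and Banerjee.

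In the second stream, DeMiguel and Mishra (2006) and Möller et al. (2008) compute network controls from scenario trees. Cooper and Homem-de-Mello (2003) propose switching from mathematical programming to dynamic programming near departure. Our results give horizon-independent guarantees for policies of both kinds.

Multistage constraint matrices are known to have test sets and integer proximity bounds that do not depend on the number of scenarios (Aschenbrenner and Hemmecke 2007, Cslovjecsek et al. 2020, Klein and Reuter 2021). Proposition 1 is a continuous counterpart, which we prove directly in the manner of Hoffman (1952) and Cook et al. (1986). Our planning routine combines two known tools: multilevel Monte Carlo (Giles 2008, Syed and Wang 2023) and the pyramid method of Nemirovski and Yudin (1983).

## 3. Model and Benchmark

There are $m$ resources with initial capacities $B\in\mathbb Z_+^m$, and $J$ request types. A type-$j$ request must be assigned immediately to one option in a finite set $O_j$. Option $o$ earns $r_o\in[0,r_{\max}]$ and consumes $a_o\in\mathbb Z_+^m$. Capacities may never be exceeded.

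The sets $O_j$ are disjoint, and each contains a rejection option that earns and consumes nothing. Let $n$ be the total number of options, and call the $n-J$ other options *products*. Let $A$ be the matrix with columns $a_o$, and put $\bar a=\max\{1,\max_o\|a_o\|_1\}$.

At most one request arrives per period, independently across periods. In period $t$ it has type $j$ with known probability $\lambda_{j,t}$. Write $D[s,t]$ for the vector of arrival counts in periods $s,\dots,t$, and $V^\star$ for the optimal expected online reward.

Let $s_j$ and $e_j$ be the first and last periods with $\lambda_{j,t}>0$, and suppose $T=\max_je_j\ge3$. The *active-interval assumption* of Arlotto et al. is
$$\lambda_{j,t}\ge\underline\lambda>0\qquad\text{whenever }s_j\le t\le e_j.\tag{1}$$
The distinct expirations $\tau_1<\dots<\tau_K$, with $\tau_0=0$, divide the horizon into $K\le J$ *phases*.

### 3.1. A Phase-Aware Benchmark for Networks

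For $d\in\mathbb R_+^J$, let $X(d)=\{x\in\mathbb R_+^n:\sum_{o\in O_j}x_o=d_j\text{ for all }j\}$. Given capacity $b\ge0$ and a continuation value $g$, define
$$P(b,d;g)=\max\{r\cdot x+g(b-Ax):x\in X(d),\ Ax\le b\}.$$
A feasible $x$ is a *plan* for $(b,d;g)$. It is *$\varepsilon$-optimal* if its objective is within $\varepsilon$ of the maximum.

Divide a final segment of the horizon into consecutive stages with count vectors $D_1,\dots,D_h$, and set
$$g_{h+1}\equiv0,\qquad g_i(b)=\mathbb E\,P(b,D_i;g_{i+1}).$$
We call $g_1$ an *$h$-stage value function*. Let $\Psi_k$ be the one whose stages are phases $k,\dots,K$. The *phase-aware benchmark* is $\mathcal V_{\rm PA}=\Psi_1(B)$.

### 3.2. Stability of the Benchmark's Solutions

A *tree program* is defined on a finite scenario tree whose leaves have a common depth. Each nonroot node $v$ has a probability $p_v$ and a demand $d_v\ge0$. Each root-to-leaf path $\omega$ has a capacity $b_\omega\ge0$. An *allocation* chooses $x_v\in X(d_v)$ for every $v$, and has value $\sum_vp_v\,r\cdot x_v$. It is *feasible* if $\sum_{v\in\omega}Ax_v\le b_\omega$ on every path.

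By backward induction, an $h$-stage value function $g$ is the optimal value of a tree program of depth $h$. Likewise, $P(b,d;g)$ is the value of one of depth $h+1$.

**Lemma 1 (Basic properties).**

(a) *Merging consecutive stages does not decrease the value. Every staged value of the whole horizon, including $\mathcal V_{\rm PA}$, is at least $V^\star$.*

(b) *Any allocation can be made feasible at a cost of at most $r_{\max}\,\mathbb E\|(\sum_{v\in\omega}Ax_v-b_\omega)^+\|_1$.*

(c) *If demands change from $d$ to $d'$, a feasible allocation can be adapted at a cost of at most $r_{\max}\sum_vp_v\|d_v-d'_v\|_1$, changing only nodes with $d_v\ne d_v'$.*

(d) *A staged value function $g$ and the function $P(\cdot,\cdot\,;g)$ are concave, nondecreasing, and $r_{\max}$-Lipschitz in the $\ell_1$ norm.*

The benchmark's tree grows with $T$, so general sensitivity bounds for linear programs do not give a constant. The next result depends only on the depth of the tree. Define
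$$\kappa_h=(3mn\bar a)^{3h^2m^h},\qquad\beta_h=\lceil2n\bar a\kappa_h/\underline\lambda\rceil .$$

**Proposition 1 (Stability).** *Consider two programs on the same scenario tree of depth at most $h$, whose demands and capacities differ by at most $\rho$ in each coordinate. For every $\varepsilon$-optimal solution $x$ of the first, the second has an $\varepsilon$-optimal solution $x'$ with $\|x'-x\|_\infty\le\kappa_h\rho$.*

## 4. Policies and Their Guarantees

Our policies compute plans without building the scenario tree. One unit of *work* is a real arithmetic operation or the simulation of one stage's count vector. Simulating period by period multiplies the bounds below by at most $O(JT)$, so the exponent of $T$ is still independent of the network.

**Proposition 2 (Planning).** *Let $g$ be an $h$-stage value function, $\|d\|_1\le T$, and $0<\varepsilon\le1$. A randomized algorithm returns a plan for $(b,d;g)$ with expected suboptimality at most $\varepsilon r_{\max}$, using work $T\varepsilon^{-2}((m+n+h)\log(T/\varepsilon))^{O(h+1)}$.*

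A plan $\hat x$ is executed by the following *booking-limit rule*. Give option $o$ the quota $\hat x_o$. When type $j$ arrives, select the option in $O_j$ with the largest remaining quota. If that quota is at least one, use the option and decrease its quota by one. Otherwise reject. The rule is feasible because $A\hat x\le b$.

> **Algorithm 1: Phase booking-limit (PB) policy.** In each phase $k$, repeat until the phase ends:
> 1. Let $t$ be the current period, $b$ the remaining capacity, and $u=\tau_k-t+1$.
> 2. Compute a plan for $(b,\mathbb ED[t,\tau_k];\Psi_{k+1})$ with expected suboptimality at most $r_{\max}/(K(1+\log_2T))$.
> 3. Follow its booking limits until $\lfloor u/2\rfloor$ periods of the phase remain.

**Theorem 1 (Constant gap on every network).** *Under (1),*
$$V^\star-\mathbb E[\mathrm{Reward(PB)}]\le\mathcal V_{\rm PA}-\mathbb E[\mathrm{Reward(PB)}]\le210\,K\bar a\,\beta_{K+1}^2\,r_{\max}.$$
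*The policy's total work is $T((m+n)\log T)^{O(K)}$.*

The policy uses neither $\kappa_h$ nor $\underline\lambda$, and for fixed $K$ its work is polynomial in the size of the network. Its constant is large. The next theorem moves that constant from the gap into the computation.

**Theorem 2 (One sale per product).** *Under (1), for every $\varepsilon>0$ there is a policy $\pi$ with*
$$V^\star-\mathbb E[\mathrm{Reward}(\pi)]\le(n-J+\varepsilon)\,r_{\max}.$$
*Its work is at most $T(\log T)^C$, where $C$ depends only on $m,n,\bar a,\underline\lambda,\varepsilon$. If requests may be split among options, the gap to the corresponding online optimum is at most $\varepsilon r_{\max}$.*

We next drop (1). For a type-$j$ arrival in period $t$, define
$$\mu^{j,t}=\mathbf 1_j+\mathbb ED[t+1,e_j],\qquad\Lambda_{j,t}=\mu^{j,t}_j,\qquad N_{j,t}=\|\mu^{j,t}\|_1.$$
Let $e_j=\tau_{k(j)}$. The *expiration protection* (EP) policy computes a plan $\hat x$ for $(b,\mu^{j,t};\Psi_{k(j)+1})$ with expected suboptimality at most $r_{\max}/(4nJ\ln(1+T))$. It uses the option $o\in O_j$ with the largest $\hat x_o$ if that option fits, and rejects otherwise.

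**Theorem 3 (Arbitrary arrival probabilities).** *Without assuming (1),*
$$\mathcal V_{\rm PA}-\mathbb E[\mathrm{Reward(EP)}]\le\bigl(1+16\bar a(2nK\kappa_K)^4\,\Gamma\bigr)r_{\max},\qquad\Gamma=\sum_{j}\sum_{t\le e_j}\lambda_{j,t}\min\Bigl\{1,\frac{N_{j,t}^2}{\Lambda_{j,t}^4}\Bigr\}.$$
*If there are $c>0$ and $\alpha\ge0$ such that*
$$\Lambda_{j,t}\ge c\,N_{j,t}(N_{j,t}/T)^\alpha\quad\text{whenever }\lambda_{j,t}>0,\tag{2}$$
*then $\Gamma\le2J(T^\alpha/c)^{1/(1+2\alpha)}$.*

With $\alpha=0$, condition (2) asks only that each type hold a fixed share of the demand expected before it expires. The gap is then constant even if types vanish and reappear arbitrarily often. Probabilities that fade like $((e_j-t+1)/T)^\alpha$ satisfy (2) with exponent $\alpha$.

**Theorem 4 (Limits of the benchmark).**

(a) *For every $k\ge2$ there is an accept/reject instance with $8k+4$ resources, $19k+6$ types, $\bar a=3$, $r_{\max}=4$, and $\underline\lambda=1/2$, for which $\mathcal V_{\rm PA}-V^\star\ge2^{2^k-k-6}$.*

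(b) *For every $\alpha>0$ there are instances with one resource and two types that satisfy (2) with a fixed $c$, for which $\mathcal V_{\rm PA}-V^\star=\Omega(T^{\alpha/(1+2\alpha)})$.*

On the instances in (a), Theorem 1 gives $2^{2^{O(k\log k)}}$. For one resource and unit sizes, the corresponding bound of Arlotto et al. is linear in $J$.

### 4.1. Connection to Protection Levels and Re-solving

With one resource and unit sizes, an optimal plan serves types in reward order until it reaches their protection levels. EP accepts when the plan serves at least half of the arriving type's demand. This is the rule of Arlotto et al., apart from how the current arrival is counted.

With one phase, the continuation value is zero and EP is the fluid Bayes selector of Vera and Banerjee. In general, the concave functions $\Psi_k$ take the place of protection levels.

## 5. Analysis of the Policies

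A centered sum of independent Bernoulli variables with total mean $\nu$ has fourth moment at most $\nu+3\nu^2$. Hence, if $D_1,D_2,\dots$ count arrivals in disjoint intervals, and $N\ge1$ bounds the expected total number of those arrivals, then
$$\sum_{i,j}\mathbb E(D_{i,j}-\mathbb ED_{i,j})^4\le4N^2.\tag{3}$$

### 5.1. Analysis of Tree Programs

A subtree interacts with its ancestors only through their $m$-dimensional consumption. However many scenarios it contains, its equations therefore reduce to at most $m$ equations in that consumption.

**Lemma 2 (Error bound).** *On a tree of depth at most $h$, let $Q$ be a nonempty polyhedron defined by upper and lower bounds on the forms*
$$x_{v,o},\qquad\sum_{o\in O_j}x_{v,o},\qquad\sum_{v\in\omega}(Ax_v)_i.\tag{4}$$
*If $x^0$ violates no bound by more than $\rho$, its $\ell_\infty$ distance from $Q$ is at most $\kappa_h\rho$.*

**Proof.** We first show that any consistent system that sets some of the forms (4) to $\pm1$ has a solution with $\ell_\infty$ norm at most $\kappa_h$. Put $\gamma=3mn\bar a$, $H_0=1$, and $H_i=(\gamma H_{i-1})^m$.

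*Step 1: eliminate from the leaves.* For a node $v$, let $z\in\mathbb R^m$ denote the consumption accumulated through $v$. Let $S_v$ be the set of $z$ for which the equations of all strict descendants of $v$, and of all paths through $v$, can be satisfied. It is nonempty by consistency.

We claim that if $v$ has height $i$, then $S_v$ is defined by at most $m$ linear equations with integer data of absolute value at most $H_i$. This is clear at a leaf. Otherwise let $w$ be a child of $v$, with $S_w=\{z:Cz=c\}$.

The equations of the first two kinds at $w$ have solution set $\{y^0+Y\theta\}$, where each column of $Y$ has the form $\mathbf 1_o$ or $\mathbf 1_o-\mathbf 1_{o'}$. We can take $y^0$ integral with $\|y^0\|_1\le2n$, using at most one free coordinate per type to meet its sum. Thus the child $w$ requires that
$$CAY\theta=c-CAy^0-Cz\tag{5}$$
be solvable in $\theta$.

The entries of $CAY$, $c-CAy^0$, and $C$ are at most $3n\bar aH_{i-1}$ in absolute value. All minors of the combined matrix are therefore bounded by $H_i$. Fix a largest nonsingular submatrix of $CAY$. Then (5) is solvable exactly when every minor obtained by bordering this submatrix with one more row and the right-hand side vanishes. These conditions are linear equations in $z$ whose data are minors of the combined matrix.

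Collect these equations over all children of $v$. They are consistent, so at most $m$ of them imply the rest. This proves the claim.

*Step 2: solve from the root.* Start with $z=0$. Given $z\in S_v$ at height $i$, Cramer's rule solves (5) with at most $m$ nonzero entries, each bounded by $H_i(1+\|z\|_1)$. The resulting $y_w=y^0+Y\theta$ satisfies
$$\|y_w\|_1\le2n+2mH_i(1+\|z\|_1).$$
Hence both $\|y_w\|_1$ and $1+\|z+Ay_w\|_1$ are at most $\gamma^2H_i(1+\|z\|_1)$. Since $H_i\le\gamma^{hm^h}$, every coordinate of the solution is bounded by $\prod_{i=1}^h\gamma^2H_i\le\kappa_h$.

*Step 3: pass to inequalities.* Let $x^*$ be a point of $Q$ nearest to $x^0$, at distance $\Delta>0$. The normal cone at $x^*$ contains a vector $q$ with $\|q\|_1=1$ and $q\cdot(x^0-x^*)=\Delta$. By Carathéodory's theorem, $q=\sum_i\theta_iq_i$, where $\theta_i\ge0$ and the $q_i$ are linearly independent signed forms that are active at $x^*$. Therefore $\Delta\le\rho\sum_i\theta_i$.

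The system $q_i\cdot y=1$ is consistent, so it has a solution with $\|y\|_\infty\le\kappa_h$. It follows that $\sum_i\theta_i=q\cdot y\le\kappa_h$. ∎

**Proof of Proposition 1.** Let $y$ be optimal for the second program. Let $Q$ consist of those $x'$ that are feasible for the second program and for which $x+y-x'$ is feasible for the first. Then $y\in Q$, and $x$ violates each constraint of $Q$ by at most $\rho$.

Lemma 2 gives $x'\in Q$ within $\kappa_h\rho$ of $x$. The value of $x+y-x'$ exceeds that of $x$ by at most $\varepsilon$. By linearity, $x'$ is $\varepsilon$-optimal. ∎

### 5.2. Analysis of the Phase Booking-Limit Policy

Fix a phase and a value function $f$ for the later periods with at most $h-2$ stages. Write $\kappa=\kappa_h$ and $\beta=\beta_h$. Index time by the number of periods left in the phase, and let $D_{u,u'}$ count the arrivals while this number falls from $u$ to $u'$. Define
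$$V_0=f,\qquad V_u(b)=\mathbb EP(b,D_{u,u-1};V_{u-1}),\qquad R_u^\ell(b)=\mathbb EP(b,D_{u,\ell};V_\ell).$$
Thus $V_u$ is the online value when requests may be split, and $R_u^\ell$ allows hindsight until $\ell$ periods remain. By Lemma 1(a), $V_u\le R_u^L\le R_u^\ell$ for $\ell\le L\le u$. Theorem 1 needs only the case $\ell=0$ of the next lemma.

**Lemma 3 (One block).** *Assume (1). Let $u>u'\ge\beta\max\{\ell,1\}$ and $\rho=u'/\beta$. Let $\hat x$ be an $\varepsilon$-optimal plan for $(b,\mathbb ED_{u,\ell};V_\ell)$, and let $z$ count the options used by its booking limits from $u$ to $u'$. There is an event $G$, with $\mathbb P(G^c)\le8u^2/\rho^4$, on which $(b,D_{u,\ell};V_\ell)$ has an $\varepsilon$-optimal plan $x$ satisfying*
$$x_o\ge z_o+\rho\quad\text{whenever }z_o>0.\tag{6}$$

**Proof.** Let $G$ be the event that $D_{u,u'}$ and $D_{u,\ell}$ are both within $\rho$ of their means in $\ell_\infty$. The probability bound follows from (3). Fix an outcome in $G$.

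*Step 1: find a nearby plan.* Let $y$ be optimal for $(b,D_{u,\ell};V_\ell)$. For each possible arrival sequence $\zeta$ in the last $\ell$ periods, let $w(\zeta)$ be the total allocation made there by a policy attaining $V_\ell(b-A\hat x)$. Define $w'(\zeta)$ in the same way from $b-Ay$.

Form a tree with one node at depth one, a zero-demand child for each $\zeta$, and a copy of the tree of $f$ below each child. Its depth is at most $h$, whatever the value of $\ell$. Consider two programs on it:

- The first has top demand $\mathbb ED_{u,\ell}$ and capacities $b-Aw(\zeta)$.
- The second has top demand $D_{u,\ell}$ and capacities $b-Aw'(\zeta)$.

Up to additive constants, these are the two planning problems with their last $\ell$ decisions frozen. Freezing restricts the feasible set, so $\hat x$ extends to an $\varepsilon$-optimal solution of the first. The second retains the full optimal value, through $y$.

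Their data differ by at most $\max\{\rho,\bar a\ell\}\le\bar a\rho$. Proposition 1 therefore gives an $\varepsilon$-optimal plan $x$ for $(b,D_{u,\ell};V_\ell)$ with $\|x-\hat x\|_\infty\le\bar a\kappa\rho$.

*Step 2: bound the unused quotas.* A type that arrives in the block stays active through the end of the phase. Throughout the block, its remaining quotas therefore total at least
$$\underline\lambda(u'-\ell)-\rho\ge(\underline\lambda\beta-2)\rho\ge n(\bar a\kappa+2)\rho .$$
The rule selects the largest quota, and $\rho\ge1$. Hence every option that it uses retains a quota $\hat x_o-z_o\ge(\bar a\kappa+1)\rho$. Together with Step 1, this proves (6). ∎

The expected loss of a block, $R_u^\ell(b)-\mathbb E[r\cdot z+R_{u'}^\ell(b-Az)]$, is the expectation of
$$P(b,D_{u,\ell};V_\ell)-r\cdot z-P(b-Az,D_{u',\ell};V_\ell).$$
By Lemma 1(d), this quantity never exceeds $2\bar ar_{\max}u$. On $G$ it is at most $\varepsilon$, because $x-z$ is a plan for the last problem. Put $M=26\beta^2$. If $u'\ge u/3$, the expected loss is thus at most
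$$\varepsilon+2\bar ar_{\max}\min\{u,M^2/u\}.\tag{7}$$

**Proof of Theorem 1.** In phase $k$, take $f=\Psi_{k+1}$, $h=K+1$, and $\ell=0$. Condition on each computed plan. Bound (7) covers every block with $u'=\lfloor u/2\rfloor\ge\beta$. It also covers the other blocks, since they have $u\le M$.

The values of $u$ at least halve from one block to the next, so $\sum\min\{u,M^2/u\}\le4M$ in each phase. The block losses telescope to $\mathcal V_{\rm PA}-\mathbb E[\mathrm{Reward(PB)}]$. There are at most $K(1+\log_2T)$ plans, and their expected errors total at most $r_{\max}$. The gap is therefore at most $(208K\bar a\beta^2+1)r_{\max}$. Proposition 2 gives the work bound. ∎

### 5.3. Analysis of the Refined Policy

Keep the preceding notation and normalize $r_{\max}=1$. Let
$$\delta(\ell)=\sup_{u\ge\ell,\ b\ge0}\bigl(R_u^\ell(b)-V_u(b)\bigr),$$
where $u$ is at most the phase length and an empty supremum is zero.

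We show that hindsight is worth almost nothing if it stops a bounded number of periods before the expiration. The slack in (6) lets the online allocation contain a fixed fraction of the ideal hindsight allocation. Concavity then gives a contraction.

**Lemma 4 (Contraction).** *Under (1), for $\ell\ge1$,*
$$\delta(1)=O(1),\qquad\delta(\beta\ell)\le\frac{\delta(\ell)}{1+\beta^{-2}}+O(1/\ell),$$
*with constants that depend only on $\beta$ and $\bar a$. Hence $\delta(\beta^i)\to0$ at a rate that depends only on these parameters.*

**Proof.** *Step 1: shorten the horizon.* Fix $L\ge1$ and $u>\beta L$. Follow booking limits from exact plans with continuation $V_L$, ending each block at $u'=\max\{\lfloor u/2\rfloor,\beta L\}$. Act optimally once $\beta L$ periods remain. By (7), the blocks lose $O(1/L)$ in total. Therefore
$$\delta(L)\le\sup_{L\le u\le\beta L,\ b\ge0}\bigl(R_u^L(b)-V_u(b)\bigr)+O(1/L).\tag{8}$$
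Since $f\le V_u\le R_u^L\le f+u$, this gives $\delta(1)=O(1)$.

*Step 2: reflect the ideal plan.* Let $L=\beta\ell$, $L<u\le\beta L$, and $c=\beta^{-2}$. Run one block from $u$ to $L$, using an exact plan with continuation $V_\ell$. Lemma 3 applies with $\rho=\ell$, and $u\,\mathbb P(G^c)=O(1/\ell)$. Because $z_o\le u\le\beta^2\ell$, inequality (6) gives $x\ge(1+c)z$ on $G$.

Let $y$ be optimal for $(b,D_{u,L};V_L)$, and put
$$z'=(1+c)z-cy.$$
The vector $z'$ may have negative entries. If $Az'\not\le b$, reset both $y$ and $z'$ to $z$. All three vectors are determined when $L$ periods remain. The function $F(w)=r\cdot w+V_L(b-Aw)$ is concave on $\{w:Aw\le b\}$, so
$$(1+c)V_u(b)\ge(1+c)\,\mathbb EF(z)\ge c\,\mathbb EF(y)+\mathbb EF(z').\tag{9}$$

On $G$ we have $z'\le x$, so no reset occurs. The type totals of $z'$ equal $D_{u,L}$, so $x-z'$ is a plan for $(b-Az',D_{L,\ell};V_\ell)$. Thus, on $G$,
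$$F(y)=P(b,D_{u,L};V_L),\qquad r\cdot z'+P(b-Az',D_{L,\ell};V_\ell)\ge P(b,D_{u,\ell};V_\ell).$$
Off $G$, each relation fails by at most $O(u)$, by Lemma 1(d) and $\|z'\|_1\le3u$.

Now use $V_L\ge R_L^\ell-\delta(\ell)$ and the independence of $D_{L,\ell}$ and $z'$. This gives
$$\mathbb EF(y)\ge R_u^L(b)-O(1/\ell),\qquad\mathbb EF(z')\ge R_u^\ell(b)-\delta(\ell)-O(1/\ell).$$
Substitute these into (9), use $R_u^\ell\ge R_u^L$, and apply (8). ∎

**Proof of Theorem 2.** We define staged value functions backward from $f_{K+1}\equiv0$. In phase $k$, take $f=f_{k+1}$ and $h=2+\sum_{i>k}(\ell_i+1)$. By Lemma 4, choose $\ell_k$ so large that $\delta(\ell_k)$ and the $O(1/\ell_k)$ block losses from Step 1 total at most $\varepsilon/(2K)$.

If the phase has length $u$, set $f_k=R_u^{\min\{\ell_k,u\}}$. This adds at most $\ell_k+1$ stages. The numbers $\ell_k$ are therefore bounded in terms of $m,n,\bar a,\underline\lambda,\varepsilon$. By Lemma 1(a), $f_1(B)$ bounds the online optimum even when requests may be split.

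First allow splitting. In phase $k$, follow the halving blocks of Step 1 with continuation $V_{\ell_k}$, until at most $\beta\ell_k$ periods remain. After that, serve a type-$j$ arrival with $u$ periods left according to a plan for $(b,\mathbf 1_j;V_{u-1})$.

Apart from planning errors, each phase loses at most $\varepsilon/(2K)$ against $f_k$. There are $O(\log T)$ plans, each with a bounded number of stages. Proposition 2 makes their total expected error at most $\varepsilon/2$ within the stated work. This proves the claim for split requests.

For indivisible requests, simulate this policy. Define each product's *credit* as its cumulative fractional use minus its actual use. After recording the fractional action for a type-$j$ arrival, serve the request with a product in $O_j$ whose credit is at least one. Reject if there is none.

Credits stay nonnegative, so capacities are respected. The total credit of type $j$ does not increase in a period when its request is served, and after a rejection each of its credits is below one. That total therefore never exceeds $|O_j|-1$, and rounding costs at most $n-J$. ∎

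### 5.4. Analysis of the Expiration Protection Policy

**Proof of Theorem 3.** Normalize $r_{\max}=1$. For $t$ in phase $k$, let $U_t(b)=\mathbb EP(b,D[t,\tau_k];\Psi_{k+1})$, and let $U_{T+1}\equiv0$. Suppose that type $j$ arrives at capacity $b$ and the policy uses option $o$. Define the loss as
$$\Phi-r_o-U_{t+1}(b-a_o),\qquad\Phi=\mathbb EP(b,\mathbf 1_j+D[t+1,\tau_k];\Psi_{k+1}).$$
The expected losses telescope to the gap, and each loss is at most $2\bar a$ by Lemma 1(d).

Write $\Lambda=\Lambda_{j,t}$, $N=N_{j,t}$, $\theta=2n/\Lambda$, and $\rho=\Lambda/(2nK\kappa_K)$. Let $\varepsilon$ be the error of the computed plan. We show that the loss is at most
$$\theta\varepsilon+16\bar a\min\{1,N^2/\rho^4\}.\tag{10}$$
We may assume $\rho\ge1$. Then $\theta\le1/\rho$, and the selected option has $\hat x_o\ge\Lambda/n\ge1$, so it fits.

*Step 1: find a good allocation that uses $o$.* Let $d$ be the demands in the tree program for $\Phi$. Form $\bar d$ by replacing the demands up to $e_j$ by their means. Form $\tilde d$ by clipping each coordinate of $d$ to within $\rho$ of $\bar d$. By (3),
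$$\mathbb P(\text{the path is clipped})\le4N^2/\rho^4,\qquad\Xi:=\sum_vp_v\|d_v-\tilde d_v\|_1\le4N^2/\rho^3.$$

Split $\hat x$ among the phases up to $e_j$ in proportion to each type's mean demand, and continue optimally. This is $\varepsilon$-optimal for $\bar d$. Proposition 1 gives an $\varepsilon$-optimal solution for $\tilde d$ that uses at least $\Lambda/n-K\kappa_K\rho=1/\theta$ units of $o$ on every path.

Adapt this solution to $d$ by Lemma 1(c). The optimal values for $d$ and $\tilde d$ differ by at most $\Xi$, so the result has value at least $\Phi-\varepsilon-2\Xi$. Mix it, with weight $\theta$, into an optimal solution for $d$. The mixture $y$ has value at least $\Phi-\theta(\varepsilon+2\Xi)$, and it uses at least one unit of $o$ on every unclipped path.

*Step 2: move that use to the current request.* At each node $v$ of depth one, remove a vector $w\le y_v$ of unit mass supported on $O_j$, taking option $o$ first. If $w_o<1$, then along each path below $v$ replace the first $1-w_o$ units of $o$, or as many as there are, by the same mass of the mixture $(w-w_o\mathbf 1_o)/(1-w_o)$. This gives an allocation for the arrivals after period $t$.

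On an unclipped path, the total allocation has fallen by exactly $\mathbf 1_o$. On any other path, it has fallen by a nonnegative vector of unit mass. Such a path loses at most one unit of reward, and it overdraws $b-a_o$ by at most $\bar a$. Lemma 1(b) now bounds the loss by $\theta(\varepsilon+2\Xi)+8\bar aN^2/\rho^4$, which proves (10).

*Step 3: sum the losses.* We have $\sum_t\lambda_{j,t}/\Lambda_{j,t}\le2\sum_t\ln(1+\lambda_{j,t}/\Lambda_{j,t})\le2\ln(1+T)$. Hence the planning errors contribute at most one, and (10) gives the first claim.

Under (2), put $\Lambda_0=(T^\alpha/c)^{1/(1+2\alpha)}$. Then $N^2/\Lambda^4\le(\Lambda_0/\Lambda)^{4-2/(1+\alpha)}$, and this exponent is at least two. Since $\Lambda_{j,t}\ge\sum_{s\ge t}\lambda_{j,s}$, each type contributes at most $\int_0^\infty\min\{1,\Lambda_0^2/s^2\}\,ds=2\Lambda_0$ to $\Gamma$. ∎

## 6. Conclusion

On any network with active-interval demand, the $T$-period control problem is within a constant of a stochastic linear program with one stage per expiration. Booking limits attain this constant, and a refinement reduces the optimality gap to about one sale per product.

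These results concern long horizons on a fixed network. The constant in Theorem 1 and the exponent $C$ in Theorem 2 are very large, and we have not tested the policies numerically.

We do not obtain a constant gap for completely arbitrary arrival probabilities. Theorem 4(b) shows that this would require a different benchmark. Whether it can be done with an exponent of $T$ that is independent of the network remains open.

## Appendix: Remaining Proofs

### A. Proof of Lemma 1

(a) Revealing the second stage's counts before the first plan is chosen can only help. The two plans then add up to a plan for the merged stage. With one period per stage, the recursion is the Bellman equation with splitting allowed, whose value is at least $V^\star$.

(b) Treat the resources one at a time and work down from the root. At each node, move just enough mass from options using resource $i$ to rejection to keep its cumulative consumption within capacity. We use (b) only when all paths share one capacity $b$, and the statement is to be read with that restriction. The new cumulative consumption is then the minimum of the old one and $b_i$. Each unit of mass moved frees at least one unit of resource $i$, so the mass moved along a path is at most its overdraft. No other consumption increases.

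(c) Assign extra demand to rejection. Where a type's demand falls, scale down its allocation.

(d) These functions are values of linear programs with a common capacity and with $(b,d)$ on the right-hand side, so they are concave. Extra capacity can be left unused and extra demand rejected, so they are nondecreasing. The Lipschitz bounds follow from (b) and (c). ∎

### B. Proof of Proposition 2

**Lemma 5 (Optimization with inexact values).** *Let $p\ge2$, and let $Z\subseteq[0,1]^p$ be an explicitly given polytope containing $0$ and the unit vectors. Let $\phi:Z\to[0,H]$ be convex, with an oracle $\hat\phi$ that is accurate to $\eta<H$. Using $Q=\mathrm{poly}(p,\log(2H/\eta))$ queries in $Z$ and polynomial additional work, one can find a $Q\eta$-minimizer.*

**Proof.** Maintain an ellipsoid, initially the ball circumscribing the cube. We preserve the property that every point of $Z$ outside it is no better than some queried point. Use coordinates in which the ellipsoid is the unit ball.

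For a unit vector $v$, the part of the ball with $v\cdot x\le1/(2p)$ lies in an explicit ellipsoid whose volume is smaller by a factor $e^{-\Omega(1/p)}$ (Grötschel et al. 1988, Section 3.3). Call this update a cut.

If $Z$ does not contain the ball of radius $1/(2p)$, a constraint of $Z$ gives a cut. Otherwise query $0$ and the points $\pm\mathbf 1_i/(4p)$. Among the latter, let $y$ maximize $\hat\phi$. Put $\nu=1/(16p^3)$ and query the points
$$(1-\nu)y\pm\sqrt\nu\,\|y\|_2\,v_i,$$
where the $v_i$ form an orthonormal basis of $y^\perp$.

Suppose that all answers are at most $\hat\phi(y)-2\eta$. Then $\phi(z)\le\phi(y)$ for every $z$ in the convex hull of these points. By convexity, $\phi\ge\phi(y)$ at all points $y+s(y-z)\in Z$ with $s\ge0$. This cone contains every point of the unit ball whose component along $y$ is at least $\|y\|_2+\sqrt{p\nu}$, a quantity that is at most $1/(2p)$. We obtain a cut.

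Otherwise, replace $y$ by a point whose answer exceeds $\hat\phi(y)-2\eta$, and repeat. Each replacement multiplies $\|y\|_2$ by at most $1-\nu/4$. After $I=\lceil4\nu^{-1}\ln(H/\eta)\rceil$ replacements, convexity gives $\phi(y)\le\phi(0)+\eta$. It follows that $\phi(\pm\mathbf 1_i/(4p))\le\phi(0)+(2I+3)\eta$.

For $x\in Z$ in the unit ball, the point $-x/(4p^{3/2})$ lies in the hull of these $2p$ points. Convexity then gives $\phi(x)\ge\phi(0)-4p^{3/2}(2I+3)\eta$, and we stop.

We also stop when the ellipsoid's original volume falls below $(\eta/H)^p/p!$. Shrinking $Z$ toward a minimizer shows that the $\eta$-minimizers have at least this volume, so one of them lies outside the ellipsoid. In either case, return the queried point with the smallest answer. ∎

**Proof of Proposition 2.** Normalize $r_{\max}=1$ and put $\sigma=\sqrt{JT}$. We show by induction that an $i$-stage value can be estimated with root-mean-square (RMS) error $\eta\le\sigma$ using work $C_i\sigma^2/\eta^2$. Here $C_i/C_{i-1}$ is polynomial in $m$, $n$, and the logarithms of $T$ and the inverse accuracy. The case $i=0$ is trivial.

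*Step 1: optimize.* Suppose the claim holds for $g$. In $P(b,d;g)$, eliminate the rejection coordinates and those forced to zero. Scale every other coordinate by its largest feasible value, and add dummy coordinates if fewer than two remain. After negating and shifting the objective, Lemma 5 applies with $H=2T$.

Run it at an accuracy $\eta'$ with $(Q+1)\eta'\le\eta/2$. Answer each query by the median of logarithmically many estimates with RMS error $\eta'/2$. By Chebyshev's and Hoeffding's inequalities, we can make all answers accurate except with probability $(\eta/4T)^2$. Clip the final value to $[0,2T]$.

This gives a plan with expected error at most $\eta$, and an estimate of $P(b,d;g)$ with RMS error at most $\eta$. The work exceeds that of estimating $g$ to accuracy $\eta$ by a polynomial factor.

*Step 2: take the expectation.* For a count vector $D$, Lemma 1(d) gives $\operatorname{Var}P(b,D;g)\le\mathbb E\|D-\mathbb ED\|_1^2\le\sigma^2$. Let $\hat P_l(D)$ be the estimate from Step 1 at accuracy $\eta_l=2^{-l}\sigma$. Choose $I$ with $\eta/4<\eta_I\le\eta/2$.

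The variables $\hat P_0(D)$ and $\hat P_l(D)-\hat P_{l-1}(D)$, for $1\le l\le I$, have variance at most $9\eta_l^2$ at level $l$. Average $\lceil18(I+1)\eta_l^2/\eta^2\rceil$ independent copies at each level, and add the averages. The variance is at most $\eta^2/2$ and the bias is at most $\eta/2$. The factor $\eta_l^2$ in the sample size cancels the factor $\eta_l^{-2}$ in the cost. This completes the induction.

Accuracies shrink by a polynomial factor per stage, so all logarithms remain polynomial in $m+n+h$ and $\log(T/\varepsilon)$. A final application of Step 1 proves the proposition. ∎

### C. Proof of Theorem 4

We use the following fact from the proof of Proposition 1 in Arlotto et al. (2026): if $Y$ is binomial with parameters $(u,1/2)$, then
$$\mathbb E|Y-a|\ge\sqrt{u/12}\qquad\text{for every real }a.\tag{11}$$

**Part (a).** The construction is a sequence of levels, each of which squares the ratio that the seller must maintain between two quantities.

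*Step 1: build signed registers.* A *register* is a pair of resources. Its value is the second remaining capacity minus the first. A type with integer *move* vector $v$ consumes $v^+$ from the first resources and $(-v)^+$ from the second. Accepting it adds $v$ to the registers and earns $\|v\|_1$ plus a specified bonus, which is zero by default.

At the end, each register has a closing type that consumes one unit of both resources and earns $2$. It arrives with probability one for long enough to exhaust either resource. Capacities are large enough not to bind before then. Since $2\min\{b,b'\}=b+b'-|b-b'|$, the total reward under optimal closing is
$$\|B\|_1+\text{bonuses}-\|\text{final registers}\|_1.$$

Use *data registers* $p_i,q_i$ for $0\le i\le k$ and $s_i$ for $1\le i\le k$, together with *gate registers* $g_1,\dots,g_k$. Let $N_0$ be a large multiple of four, and let $N\gg N_0$ be odd. Initially $p_k=-N_0/4$, $q_k=-N_0/2$, and $g_i=-N$. All other registers are zero.

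The first phase has $N_0$ periods and two types, each arriving with probability $1/2$. The *control* type adds one to $p_k$. The *noise* type adds one to $q_k$ and has bonus $1$.

Levels $i=k,\dots,1$ follow. Each type in a level has its own $N$ periods, in which it arrives with probability one unless stated otherwise. The types of level $i$ come in this order:

- Two types change $s_i$ by $\pm1$.
- A *coin* type arrives with probability $1/2$, adds $2$ to $g_i$, and has bonus $2$.
- Six *plus* types transfer $\pm1$ from $p_i$ to $p_{i-1}$, transfer $\pm1$ from $s_i$ to $q_{i-1}$, or change $q_i$ by $\pm1$. Each also adds $1$ to $g_i$ and has bonus $-1$.
- Six *minus* types transfer $\pm1$ from $s_i$ to $p_{i-1}$, transfer $\pm1$ from $q_i$ to $q_{i-1}$, or change $p_i$ by $\pm1$. Each also subtracts $1$ from $g_i$ and has bonus $-1$.

Level $0$ has two types, which change $(p_0,q_0)$ by $\pm(2,1)$. The instance has the stated parameters.

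Up to a term that does not depend on the decisions, the reward is the negative of the *cost*
$$\|\text{final registers}\|_1+\#\text{rejected noise}+2\,\#\text{rejected coins}+\#\text{accepted plus or minus}.$$

*Step 2: bound the online cost.* Let $\xi_i$ be twice the number of coin arrivals at level $i$, minus $N$. Its sign $\sigma_i$ is uniform on $\{\pm1\}$. Suppose that at this level $R$ coins are rejected, and $S^+$ plus and $S^-$ minus requests are accepted. The associated cost is
$$|\xi_i-2R+S^+-S^-|+2R+S^++S^-\ \ge\ |\xi_i|+(1+\sigma_i)S^++(1-\sigma_i)S^-.$$
In this bound one family is free, and the other costs $2$ per acceptance.

Such an acceptance changes the data registers by at most $2$ in $\ell_1$, and a rejected noise request changes them by $1$. The cost is therefore at least $\sum_i|\xi_i|$ plus the final data norm of a modified online policy that accepts all noise and uses only the free families.

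Put $M_i=2^{2^i}$ and $\psi_i(p,q)=2^{-i}|q-p/M_i|$. We claim that if such a policy enters level $i$ with $(p_i,q_i)=(p,q)$, then the data registers of index at most $i$ have expected final norm at least $\psi_i(p,q)$.

At level $0$, this is the inequality $|p+2t|+|q+t|\ge|q-p/2|$. At level $i$, the value $s$ of $s_i$ is chosen before the coins arrive. Since $\psi_{i-1}$ is $1$-Lipschitz in $\ell_1$, an inexact transfer costs at least as much as it saves. The expected norm is thus at least
$$\tfrac12\psi_{i-1}(p,s)+\tfrac12\psi_{i-1}(s,q)=2^{-i}\bigl(|s-p/M_{i-1}|+|q-s/M_{i-1}|\bigr)\ge\psi_i(p,q).$$

Now condition on the history when $u=M_k^2/64$ periods of the first phase remain. In those periods, $q_k$ gains a binomial $(u,1/2)$ amount, while $p_k$ changes by at most $u$. By (11), the expected online cost exceeds $\sum_i\mathbb E|\xi_i|$ by at least
$$2^{-k}\bigl(\sqrt{u/12}-u/M_k\bigr)\ge2^{-k}M_k/50.$$

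*Step 3: bound the benchmark's cost.* The benchmark accepts all noise and all coins. Let $q$ be the resulting value of $q_k$. If $|q|\le N_0/(8M_k)$, it can accept exactly enough control requests to make $p_k=M_kq$. The opposite event has probability at most $2e^{-N_0/(32M_k^2)}$. On that event it accepts nothing else before closing, and the data norm is at most $N_0$.

On the favorable event, it enters level $i$ with $p_i=M_iq_i$ and sets $s_i=M_{i-1}q_i$. Using at most $3N_0$ requests of the free family, it clears $p_i,q_i,s_i$ and passes on a pair with ratio $M_{i-1}$. Level $0$ clears the last pair.

The cost at gate $i$ is exactly $|\xi_i|$ when $|\xi_i|\ge3N_0$, and is always at most $|\xi_i|+6N_0$. Moreover, $\mathbb P(|\xi_i|<3N_0)\to0$ as $N\to\infty$. Choosing first $N_0$ and then $N$ large therefore brings the expected cost arbitrarily close to $\sum_i\mathbb E|\xi_i|$. Since $1/50>2^{-6}$, part (a) follows.

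**Part (b).** Use unit-size requests. Type 1 has reward $2$ and probability $1/2$. Type 2 has reward $1$ and probability $\tfrac12((T-t+1)/T)^\alpha$. There is one phase, and (2) holds with $c=1/(2+2\alpha)$.

Let $D_1,D_2$ be the total demands, and set $B=\lfloor\mathbb ED_1+\mathbb ED_2/2\rfloor$. Any policy earns $B+D_1$, minus its unused capacity and its number of rejected type-1 requests. Hindsight makes both deductions zero when $D_1\le B\le D_1+D_2$, which fails with exponentially small probability.

Suppose that an online policy has capacity $b$ with $u$ periods left, and let $D_1',D_2'$ be the remaining demands. Its deductions total at least $|b-D_1'|-D_2'$. By (11),
$$\mathcal V_{\rm PA}-V^\star\ge\sqrt{u/12}-u^{1+\alpha}T^{-\alpha}-o(1).$$
Taking $u=\lfloor T^{2\alpha/(1+2\alpha)}/48\rfloor$ proves the claim. ∎
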